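\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Asym}{\mathcal{A}}
\DeclareMathOperator{\Sym}{\mathcal{S}}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\br}{\mathbf{r}}

\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Short proofs for the six-vertex model]
{Short proofs of an integral formula and an antisymmetrization
relation for the six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short derivation of the multiple integral representation for
the emptiness formation probability of the domain wall six-vertex
model. A single residue calculation shows that the integral, applied to
a Bethe wave function, returns its value at the homogeneous point if all
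up arrows avoid the frozen region, and zero otherwise. No multiple sum
has to be evaluated, and no antisymmetrization in two sets of variables
is needed. We also prove the relation in two sets of variables due to
Cantini, Colomo, and Pronko, using only cofactors and the Lagrange
interpolation formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition function of the six-vertex model with domain wall boundary
conditions is a determinant \cite{K-82,I-87,ICK-92}, but few of its
correlation functions are known away from the boundary. One of them is
the emptiness formation probability (EFP), which Colomo and Pronko
expressed as a multiple integral \cite{CP-08}. Their formula underlies
the calculation of the arctic curve \cite{CP-10} and recent work on
alternating sign matrices with a frozen corner \cite{L-26}.

We know of two derivations of this formula. In \cite{CP-08}, a
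recurrence for the inhomogeneous model is obtained from the Yang-Baxter
algebra and solved. The homogeneous limit of the solution is turned into
an integral by means of orthogonal polynomials, and the integrand is
symmetrized with an identity from \cite{KMST-02}. Cantini, Colomo, and
Pronko \cite{CCP-19} start instead from the two integrals for the row
configuration probability (RCP) found in \cite{CP-12}, whose derivation
needs the same tools; see also \cite{CDP-21}. They sum a $2s$-fold
integral over row configurations, apply a new antisymmetrization
relation in two sets of variables, and integrate out one of the sets.

Here we show that most of this work can be avoided. The polynomial
$h_{N,s}$ in the integrand is a linear combination of Bethe wave
functions, with the RCP as coefficients. We evaluate the integral on
each wave function separately, and find that it simply keeps or discards
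the corresponding row configuration, see Lemmas~\ref{lem:eval} and
\ref{lem:filter}. Thus the RCP never has to be calculated. The only
result we quote without proof is the Izergin-Korepin formula. The two
standard facts about wave functions that we need are proved in the
appendices.

Our derivation does not use the relation of \cite{CCP-19}. Since that
relation is of interest in itself, and extends an identity of Tracy and
Widom \cite{TW-08}, we give a short independent proof of it as well, see
Theorem~\ref{thm:asym}. The proof in \cite{CCP-19} determines the poles
and degrees of both sides, and then compares residues and one further
value. Petrov \cite{P-21} obtained a more general identity of this type,
for spin Hall-Littlewood functions, from the Yang-Baxter equation and an
interpolation argument. We check directly that the determinant obeys the
recurrence which defines the other side.

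\section{Preliminaries}

We keep the conventions of \cite{CCP-19}. Each edge of an $N\times N$
square lattice carries an arrow, and two arrows enter each vertex. The
external arrows point outward on the left and right, and inward at the
top and bottom. Columns are counted from the right and rows from the
top. A vertex has weight $a$ if its arrows point right and up, or left
and down; weight $b$ if they point right and down, or left and up; and
weight $c$ otherwise. The weights are positive, and $Z_N$ is the
partition function. We put
\begin{equation}
t=\frac{b}{a},\qquad \Delta=\frac{a^2+b^2-c^2}{2ab},
\end{equation}
and
\begin{equation}\label{ef}
e(z,z')=t^2zz'-2\Delta tz+1,\qquad f(z,z')=\frac{e(z,z')}{z'-z},
\end{equation}
so that $e(1,1)=c^2/a^2$.

In the inhomogeneous model, the vertex in column $j$ and row $k$ has
weights $a(\lambda_j,\nu_k)$, $b(\lambda_j,\nu_k)$, and $c=\sin2\eta$,
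where
\[
a(\lambda,\nu)=\sin(\lambda-\nu+\eta),\qquad
b(\lambda,\nu)=\sin(\lambda-\nu-\eta).
\]
Here $\Delta=\cos2\eta$ at every vertex. The Izergin-Korepin formula
\cite{I-87,ICK-92} gives the partition function of this model as
\begin{equation}\label{IK}
\frac{\prod_{j,k=1}^N a(\lambda_j,\nu_k)b(\lambda_j,\nu_k)}
{\prod_{j<k}\sin(\lambda_k-\lambda_j)\sin(\nu_j-\nu_k)}
\det_{1\leq j,k\leq N}[\varphi(\lambda_j,\nu_k)],\qquad
\varphi=\frac{c}{ab}.
\end{equation}

Return to the homogeneous model. Exactly one of the vertical edges just
below the first row points up. Let $H_N^{(r)}$ be the probability that
it lies in column $r$, and let $h_N(z)=\sum_{r=1}^N H_N^{(r)}z^{r-1}$.
For $1\leq s\leq N$, define the symmetric polynomials
\begin{equation}\label{hNs}
h_{N,s}(z_1,\dots,z_s)=
\frac{\det_{1\leq j,k\leq s}\big[z_k^{s-j}(z_k-1)^{j-1}h_{N-s+j}(z_k)\big]}
{\prod_{j<k}(z_k-z_j)}.
\end{equation}
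At $z_s=1$, the last column of the matrix is $(1,0,\dots,0)$. Hence
\begin{equation}\label{reduction}
h_{N,s}(z_1,\dots,z_{s-1},1)=h_{N,s-1}(z_1,\dots,z_{s-1}),
\qquad h_{N,0}=1.
\end{equation}
Definition \eqref{hNs} is the usual one \cite{CP-06,CP-08}. The arXiv
text of \cite{CCP-19} has the subscript $N-j+1$ in place of $N-s+j$.
This is a misprint: with it, \eqref{reduction}, which is also stated
there, fails already for $N=s=2$.

\section{Nonlocal correlation functions}

Exactly $s$ of the vertical edges just below row $s$ point up. Denote
their positions by $\br=(r_1,\dots,r_s)$, with
$1\leq r_1<\dots<r_s\leq N$. The RCP $H_{N,s}^{(\br)}$ is the
probability of a given $\br$. The EFP $F_N^{(r,s)}$ is the probability
that all arrows of the top-left $s\times(N-r)$ rectangle point left or
down. By the ice rule, this happens exactly when $r_s\leq r$, so
\begin{equation}\label{sumH}
F_N^{(r,s)}=\sum_{\br:\,r_s\leq r}H_{N,s}^{(\br)}.
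\end{equation}

Our main goal is the following formula of \cite{CP-08}, which is
Theorem~1 of \cite{CCP-19}. Here $C_0$ is a small anticlockwise circle
around the origin.

\begin{theorem}\label{thm:efp}
Let $1\leq r,s\leq N$, and put
\begin{equation}\label{u}
u_j=\frac{1-z_j}{e(z_j,1)}=-\frac{z_j-1}{(t^2-2\Delta t)z_j+1}.
\end{equation}
Then
\begin{multline}\label{main}
F_N^{(r,s)}=\frac{(-1)^s}{s!}\frac{Z_s}{a^{s(s-1)}c^s}
\oint_{C_0}\cdots\oint_{C_0}
\prod_{j=1}^s\frac{1}{z_j^r(z_j-1)u_j^{s-1}}
\prod_{\substack{j,k=1\\ j\ne k}}^s
\frac{z_k-z_j}{t^2z_jz_k-2\Delta tz_j+1}
\\ \times
h_{s,s}(u_1,\dots,u_s)\,h_{N,s}(z_1,\dots,z_s)\,
\frac{\rmd^sz}{(2\pi\rmi)^s}.
\end{multline}
\end{theorem}

Both sides are rational in $t$ and $\Delta$, so the formula extends from
positive weights to all values at which it is defined.

For the proof, consider the top $s$ rows alone, with up arrows at the
positions $\br$ on their lower boundary. Give the vertices of row $j$
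the weights $1$, $tz_j$, and $e(z_j,z_j)^{1/2}$, in place of $a$, $b$,
and $c$. Every row has an odd number of vertices of the third type. We
omit one factor $e(z_j,z_j)^{1/2}$ in each row, and denote the resulting
partition function by $\Psi_\br(z_1,\dots,z_s)$. It is a polynomial,
independent of $N\geq r_s$. The homogeneous partition function of these
rows is $a^{s(N-1)}c^s\Psi_\br(1,\dots,1)$, which is positive.

Let $\Sym$ denote the sum over all permutations of the indicated
variables, and $\Asym$ the same sum with signs. The first fact we need
is that $\Psi_\br$ is a coordinate Bethe wave function, a classical
result (see \cite{IKR-87} and \cite{CDP-21}).

\begin{proposition}\label{prop:bethe}
We have
\begin{equation}\label{bethe}
\Psi_\br(z_1,\dots,z_s)=\prod_{j=1}^s t^{r_j-j}\,
\Sym_{z_1,\dots,z_s}\Bigg[\prod_{j=1}^s z_j^{r_j-1}
\prod_{j<k}f(z_j,z_k)\Bigg].
\end{equation}
\end{proposition}

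The second fact, from \cite{CP-06,CP-08}, is that $h_{N,s}$ is the
normalized partition function with $s$ inhomogeneous rows.

\begin{proposition}\label{prop:h}
We have
\begin{equation}\label{expansion}
h_{N,s}(z_1,\dots,z_s)=\sum_\br H_{N,s}^{(\br)}\,
\frac{\Psi_\br(z_1,\dots,z_s)}{\Psi_\br(1,\dots,1)}.
\end{equation}
In particular, $\Psi_{(1,\dots,s)}=a^{-s(s-1)}c^{-s}Z_s\,h_{s,s}$.
\end{proposition}

These are proved in Appendices~\ref{app:bethe} and \ref{app:h}.

\section{Antisymmetrization relations}

The first relation is the case of \cite[Proposition~C1]{KMST-02} that
was used in \cite{CP-08}. We obtain it as formula \eqref{bethe} written
in the variables \eqref{u}.

\begin{proposition}\label{prop:sym}
We have
\begin{equation}\label{sym}
\Sym_{z_1,\dots,z_s}\Bigg[\prod_{j=1}^s u_j^{j-1}
\prod_{j<k}f(z_k,z_j)\Bigg]
=\frac{Z_s}{a^{s(s-1)}c^s}\,h_{s,s}(u_1,\dots,u_s).
\end{equation}
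\end{proposition}

\begin{proof}
Substitution of \eqref{u} gives
\[
u_k-u_j=\frac{e(1,1)\,(z_j-z_k)}{e(z_j,1)e(z_k,1)},\qquad
e(u_j,u_k)=\frac{e(1,1)\,e(z_k,z_j)}{e(z_j,1)e(z_k,1)}.
\]
Thus $f(z_k,z_j)=f(u_j,u_k)$, and by \eqref{bethe} the left-hand side of
\eqref{sym} is $\Psi_{(1,\dots,s)}(u_1,\dots,u_s)$. Now use
Proposition~\ref{prop:h}.
\end{proof}

The second relation is Proposition~6 of \cite{CCP-19}. Its proof uses
nothing else from this paper, and it is not needed for
Theorem~\ref{thm:efp}.

\begin{theorem}\label{thm:asym}
Let $\tau\in\mathbb{C}$ and $g_{jk}=x_j+y_k+\tau x_jy_k$. Then
\begin{multline}\label{asym}
\Asym_{x_1,\dots,x_s}\Asym_{y_1,\dots,y_s}\Bigg[
\prod_{j=1}^s\frac{(x_jy_j)^{s-j}}{1-\prod_{l=1}^jx_ly_l}
\prod_{j<k}(x_jx_k+\tau x_k+1)(y_jy_k+\tau y_k+1)\Bigg]
\\
=\prod_{j,k=1}^s g_{jk}\,
\det_{1\leq j,k\leq s}\left[\frac{1}{(1-x_jy_k)g_{jk}}\right].
\end{multline}
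\end{theorem}

\begin{proof}
Let $L_s$ be the left-hand side, $M$ the matrix on the right, and
$\widehat M_{jk}$ its cofactors. Put $X=\prod_jx_j$ and $Y=\prod_ky_k$.
Sorting the permutations by the variables $x_j$, $y_k$ that they put in
the last place gives
\[
(1-XY)L_s=\sum_{j,k}(-1)^{j+k}L_{s-1}^{(jk)}
\prod_{m\ne j}x_m(x_mx_j+\tau x_j+1)
\prod_{n\ne k}y_n(y_ny_k+\tau y_k+1),
\]
where $L_{s-1}^{(jk)}$ omits $x_j$ and $y_k$, and $L_0=1$. It suffices
to show that the right-hand side of \eqref{asym} obeys this recurrence.
After division by $XY\prod_{j,k}g_{jk}$, the claim is
\begin{equation}\label{goal}
\sum_{j,k}\frac{g_{jk}}{x_jy_k}\,U_j\widehat M_{jk}V_k
=\frac{1-XY}{XY}\det M,
\end{equation}
where
\[
U_j=\frac{\prod_{m\ne j}(x_mx_j+\tau x_j+1)}{\prod_ng_{jn}},\qquad
V_k=\frac{\prod_{n\ne k}(y_ny_k+\tau y_k+1)}{\prod_mg_{mk}}.
\]

Put
\[
\alpha_j=\frac{\prod_n(1-x_jy_n)}{\prod_{m\ne j}(x_m-x_j)},\qquad
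\beta_k=\frac{\prod_m(1-x_my_k)}{\prod_{n\ne k}(y_n-y_k)}.
\]
The Lagrange interpolation formula, that is, expansion in partial
fractions in $\xi$, gives
\begin{align}
\sum_j\frac{\alpha_j}{(1-x_jy_k)(x_j-\xi)}
&=\frac{\prod_{n\ne k}(1-\xi y_n)}{\prod_m(x_m-\xi)},\label{pf1}
\\
\sum_k\frac{\beta_k}{y_k-\xi}
&=\frac{\prod_m(1-x_m\xi)}{\prod_n(y_n-\xi)}-X.\label{pf2}
\end{align}
At $\xi=-y_k/(1+\tau y_k)$, formula \eqref{pf1} says that
$V_k=\sum_j\alpha_jM_{jk}$. By symmetry, $U_j=\sum_kM_{jk}\beta_k$.
Therefore
\[
\sum_k\widehat M_{jk}V_k=\alpha_j\det M,\qquad
\sum_jU_j\widehat M_{jk}=\beta_k\det M.
\]
Since $g_{jk}/(x_jy_k)=(x_j^{-1}+\tau)+y_k^{-1}$, the left-hand side of
\eqref{goal} is $\det M$ times
\begin{align*}
\sum_j(x_j^{-1}+\tau)\alpha_jU_j+\sum_ky_k^{-1}V_k\beta_k
&=\sum_{j,k}\frac{g_{jk}}{x_jy_k}\,\alpha_jM_{jk}\beta_k
\\
&=\sum_k\frac{\beta_k}{y_k}\sum_j\frac{\alpha_j}{(1-x_jy_k)x_j}
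=\left(\frac1Y-X\right)\frac1X.
\end{align*}
The last step is \eqref{pf1} and \eqref{pf2} at $\xi=0$. This proves
\eqref{goal}.
\end{proof}

The recurrence for $L_s$ is also the starting point in \cite{CCP-19}.
Expansions like $V_k=\sum_j\alpha_jM_{jk}$ occur in
\cite[Section~3]{CP-08} and at the end of \cite[Appendix~A]{CCP-19}. The
shortcut comes from using such an expansion for the rows and the columns
at once, which removes all the cofactors.

\section{From RCP to EFP}

Fix $r\geq1$. For a polynomial $G(z_1,\dots,z_s)$, define
\begin{equation}\label{I}
I_s[G]=\oint_{C_0}\cdots\oint_{C_0}K_s\,G\,
\frac{\rmd^sz}{(2\pi\rmi)^s},\qquad
K_s=\prod_{j=1}^s\frac{1}{z_j^r(1-z_j)u_j^{s-j}}
\prod_{j<k}\frac{z_k-z_j}{e(z_j,z_k)}.
\end{equation}
The contours lie in a disc $|z|\leq\rho<1$, so small that $e(z,z')$ and
$e(z,1)$ do not vanish for $z,z'$ in it. The only singular factors of
$K_s$ there are the $z_j^{-r}$, so the radii of the contours are
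immaterial. Let $z^*$ be the solution of $e(z,z^*)=0$, that is,
\begin{equation}\label{star}
zz^*=\frac{2\Delta tz-1}{t^2}.
\end{equation}

\begin{lemma}\label{lem:eval}
Suppose that $G$ has degree less than $r$ in each variable, and that for
all $j<k$ the Laurent polynomial $G|_{z_k=z_j^*}$ contains only positive
powers of $z_j$. Then $I_s[G]=G(1,\dots,1)$.
\end{lemma}

\begin{proof}
We use induction on $s$, with $K_0=1$. Take contours of distinct radii,
and write
\[
K_s=K_{s-1}\,\frac{1}{z_s^r(1-z_s)}
\prod_{l<s}\frac{z_s-z_l}{u_l\,e(z_l,z_s)}.
\]
The integrand is $O(z_s^{-2})$ at infinity. Hence the integral over
$z_s$ is minus the sum of the residues at the simple poles $z_s=1$ and
$z_s=z_j^*$, $j<s$.

At $z_s=1$, the product over $l$ equals $1$, by \eqref{u}. This pole
thus contributes $I_{s-1}[G|_{z_s=1}]$. The polynomial $G|_{z_s=1}$
inherits both hypotheses, so the contribution is $G(1,\dots,1)$.

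For the remaining poles we use $e(z_j,w)=t^2z_j(w-z_j^*)$ and
$e(z_l,z_j^*)=1-z_l/z_j$. The residue at $z_s=z_j^*$ is
\[
-\frac{K_{s-1}}{(z_j^*)^r}\cdot
\frac{G|_{z_s=z_j^*}}{t^2z_j}\cdot
\frac{e(z_j,z_j)}{e(z_j,1)}\prod_{l<s}\frac{1}{u_l}
\prod_{\substack{l<s\\ l\ne j}}\frac{e(z_j,z_l)}{t^2(z_l-z_j)}.
\]
This is holomorphic in $z_j$ throughout the disc. Indeed, the factor
$z_j^{-r}$ of $K_{s-1}$ combines into $(z_jz_j^*)^{-r}$, which is
regular by \eqref{star}. The differences $z_l-z_j$ cancel against the
Vandermonde product in $K_{s-1}$. Finally, $G|_{z_s=z_j^*}$ is divisible
by $z_j$. The integral of the residue over $z_j$ is therefore zero.
\end{proof}

Discarding unwanted poles by a second integration is a device familiar
from \cite{TW-08}. The hypothesis on $G$ resembles the wheel conditions
in the theory of symmetric polynomials \cite{FJMM-03}.

\begin{lemma}\label{lem:filter}
The integral $I_s[\Psi_\br]$ equals $\Psi_\br(1,\dots,1)$ if
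$r_s\leq r$, and vanishes if $r_s>r$.
\end{lemma}

\begin{proof}
Let $r_s>r$. By \eqref{bethe}, $\Psi_\br\prod_{j<k}(z_k-z_j)$ is a sum
of polynomials, each divisible by $z_j^r$ for some $j$. For each such
term the integrand is holomorphic in that $z_j$, and the integral
vanishes.

Let $r_s\leq r$. We check the hypotheses of Lemma~\ref{lem:eval} on each
term of \eqref{bethe}. The function $f$ stays bounded when one of its
arguments tends to infinity, so $\Psi_\br$ has degree at most $r_s-1$ in
each variable. Now put $z_k=z_j^*$ and let $z_j\to0$, keeping the other
variables distinct and nonzero. The terms in which $z_j$ precedes $z_k$
vanish, because $f(z_j,z_j^*)=0$. In the others,
$f(z_j^*,z_j)=2\Delta t$, and the remaining factors $f$ are bounded.
Moreover, $z_j$ carries a strictly larger exponent than $z_j^*$, so
these terms are $O(z_j)$ by \eqref{star}. Hence
$\Psi_\br|_{z_k=z_j^*}=O(z_j)$, as required.
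\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efp}]
Apply $I_s$ to \eqref{expansion}. Lemma~\ref{lem:filter} and
\eqref{sumH} give
\begin{equation}\label{nonsym}
I_s[h_{N,s}]=\sum_{\br:\,r_s\leq r}H_{N,s}^{(\br)}=F_N^{(r,s)}.
\end{equation}
Since $h_{N,s}$ is symmetric, we may replace $K_s$ in this integral by
$\Sym_{z_1,\dots,z_s}[K_s]/s!$. Write
\[
K_s=\Bigg[\prod_{j=1}^s\frac{1}{z_j^r(1-z_j)u_j^{s-1}}
\prod_{j\ne k}\frac{z_k-z_j}{e(z_j,z_k)}\Bigg]
\prod_{j=1}^su_j^{j-1}\prod_{j<k}f(z_k,z_j).
\]
The bracket is symmetric, and the sum of the other factor over
permutations is \eqref{sym}. The result is \eqref{main}.
\end{proof}

To summarize, the integral for the EFP acts on the expansion of
$h_{N,s}$ in wave functions by deleting the row configurations that are
incompatible with the frozen rectangle. Formula \eqref{nonsym} is the
nonsymmetric representation of \cite{CP-08}, quoted as Proposition~2 in
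\cite{CCP-19}, so that result is proved along the way. The argument used
the lower $N-s$ rows only through the coefficients in \eqref{expansion},
and it may therefore be useful for other boundary conditions on that
part of the lattice.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition~\ref{prop:bethe}}\label{app:bethe}

This is the usual cancellation of unwanted terms in the coordinate Bethe
ansatz, as in \cite{Li-67}. Both sides of \eqref{bethe} depend on $t$
and $z_j$ only through the products $tz_j$, so we may set $t=1$. We use
induction on $s$, starting from $\Psi_{(r_1)}(z)=z^{r_1-1}$.

Put $x=z_s$, and let $p_1<\dots<p_{s-1}$ be the positions of the up
arrows just above row $s$. The ice rule requires
$r_j\leq p_j\leq r_{j+1}$, and then determines the row. Its vertices of
the second type lie to the right of $r_1$, strictly between $p_j$ and
$r_{j+1}$, and at $p_j$ if $p_j=r_{j+1}$. It has $2s-1$ vertices of the
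third type, less two for each $p_j\in\{r_j,r_{j+1}\}$. Its weight is
thus $x^{r_1-1}\prod_jw_j(p_j)$, where
\[
w_j(p)=x^{r_{j+1}-p-1}\times
\begin{cases}
1,&p=r_j,\\
e(x,x),&r_j<p<r_{j+1},\\
x^2,&p=r_{j+1}.
\end{cases}
\]
By the induction hypothesis,
\begin{equation}\label{step}
\Psi_\br=x^{r_1-1}\Sym_{z_1,\dots,z_{s-1}}\Bigg[
\prod_{j<k<s}f(z_j,z_k)\sum_{p_1<\dots<p_{s-1}}
\prod_{j<s}w_j(p_j)z_j^{p_j-1}\Bigg].
\end{equation}
Summing a geometric progression gives
$\sum_{p=r_j}^{r_{j+1}}w_j(p)z_j^{p-1}=A_j+B_j$, where
\[
A_j=x^{r_{j+1}-r_j}z_j^{r_j-1}f(z_j,x),\qquad
B_j=z_j^{r_{j+1}-1}f(x,z_j).
\]
We must exclude the coincidences $p_j=p_{j+1}=r_{j+1}$, which have
weight $D_j=x^{r_{j+2}-r_{j+1}}(z_jz_{j+1})^{r_{j+1}-1}$ and cannot
occur for two consecutive $j$. By inclusion and exclusion, the sum over
the $p_j$ in \eqref{step} is obtained by expanding $\prod_j(A_j+B_j)$
and replacing every occurrence of $B_jA_{j+1}$ with
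\[
B_jA_{j+1}-D_j=D_j\big[f(x,z_j)f(z_{j+1},x)-1\big]
=-\frac{D_j\,e(x,x)\,e(z_{j+1},z_j)}{(z_j-x)(z_{j+1}-x)}.
\]
Multiplied by the product of the $f$'s in \eqref{step}, a term
containing this expression is antisymmetric in $z_j$ and $z_{j+1}$, and
so it cancels in the sum over permutations. Only the terms
$A_1\cdots A_{k-1}B_k\cdots B_{s-1}$, $k=1,\dots,s$, remain. The $k$-th
of them gives exactly the terms of \eqref{bethe} in which $x$ stands in
the $k$-th place. \qed

\section{Proof of Proposition~\ref{prop:h}}\label{app:h}

Let $P_N=\Psi_{(1,\dots,N)}/\Psi_{(1,\dots,N)}(1,\dots,1)$. Cutting the
lattice below row $s$ shows that the right-hand side of
\eqref{expansion} is $P_N(z_1,\dots,z_s,1,\dots,1)$. In particular,
$P_N(z,1,\dots,1)=h_N(z)$. In view of \eqref{reduction}, it suffices to
prove that $P_N=h_{N,N}$. Both sides are rational in $t$ and $\Delta$,
so we may assume that $|\Delta|<1$. We may then take $a=a(\lambda,0)$,
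$b=b(\lambda,0)$, and $c=\sin2\eta$.

Let all $\lambda_j$ tend to $\lambda$ in \eqref{IK}, and put
$a_j=a(\lambda,\nu_j)$ and $tz_j=b(\lambda,\nu_j)/a_j$. The partition
function is then a constant multiple of
$P_N(z_1,\dots,z_N)\prod_ja_j^{N-1}$. Since
$c\sin(\nu_j-\nu_k)=ta_ja_k(z_k-z_j)$, formula \eqref{IK} becomes
\begin{equation}\label{slater}
P_N(z_1,\dots,z_N)\prod_{j<k}(z_k-z_j)
=\kappa_N\det_{1\leq j,k\leq N}\big[z_j^N\phi_k(z_j)\big].
\end{equation}
Here $\kappa_N$ is a constant, and $\phi_k$ is
$a(\lambda,\nu)^2\,\partial_\lambda^{k-1}\varphi(\lambda,\nu)$, regarded
as a function of $z$ near $z=1$. The functions $\phi_k$ do not depend on
$N$.

Let $E$ be the linear span of $\phi_1,\dots,\phi_N$, and let $n\leq N$.
Expanding the determinant in \eqref{slater}, for the size $n$, along its
first row shows that
\[
z^{-n}P_n(z,z_2,\dots,z_n)\prod_{k=2}^n(z-z_k)
\]
belongs to $E$, as a function of $z$, for distinct $z_2,\dots,z_n$ near
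$1$. As $E$ has finite dimension, we may let $z_2,\dots,z_n\to1$. Thus
\[
z^{-n}(z-1)^{n-1}h_n(z)\in E,\qquad n=1,\dots,N.
\]
These $N$ functions vanish at $z=1$ to the distinct orders $n-1$, so
they form a basis of $E$. Passing to this basis in \eqref{slater} and
comparing with \eqref{hNs}, we see that $P_N$ is a constant multiple of
$h_{N,N}$. Both equal $1$ at $z_1=\dots=z_N=1$, and hence they coincide.
\qed

\end{document}
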